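# Contact homology and bounded primitives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cylindrical contact homology of the contact structures transverse to the fibers of a circle bundle with Euler number $0\le e\le 2g-3$ over a closed surface $\Sigma$ of genus $g\ge2$. This answers a question of Colin and Honda. Unless the structure can be made tangent to the fibers, its homology is $H_*(\Sigma;\mathbb Q)$ in each positive multiple of the fiber and zero in every other class. It follows that every universally tight contact structure on a circle bundle over $\Sigma$ has linear, quadratic or exponential growth. The same method proves the exponential growth conjecture of Colin and Honda for hypertight contact structures with extremal Euler class on hyperbolic surface bundles.

## 1. Background and introduction

Colin and Honda [CH] used open book decompositions to find contact 3-manifolds whose contact homology grows exponentially with the action. They asked how the growth rate reflects the topology of the manifold. Their computation, like those of [BC, Va, Al, FHV], starts from contact forms on the closed manifold whose relevant Reeb orbits can be described.

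The goal of this paper is to compute contact homology in situations where no such form is available. The homology in a given free homotopy class can be computed on a noncompact covering space. There a closed 2-form which is not exact downstairs may have a bounded primitive, and adding this primitive to the contact form can simplify the Reeb flow drastically.

In this section we recall the notions needed to state the results.

### 1.1. Growth rates

Contact structures are positive and cooriented. A contact form is *hypertight* if it has no contractible closed Reeb orbit. A contact structure is *hypertight* if it has a nondegenerate hypertight form. Its cylindrical contact homology over $\mathbb Q$ is then defined, and splits over the nontrivial free homotopy classes:
$$CH(M,\xi)=\bigoplus_a CH^a(M,\xi).$$

Let $n(L)$ be the dimension of the subspace represented by cycles of action less than $L$. A change of contact form rescales $L$ by a bounded factor. The growth is *linear* or *quadratic* if $n(L)$ is comparable to $L$ or $L^2$. It is *exponential* if there is $c>0$ with $n(L)\ge e^{cL}$ for all large $L$.

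### 1.2. Circle bundles

Let $p:M\to\Sigma$ be an oriented circle bundle over a closed oriented surface of genus $g\ge2$, and let $f\in\pi_1(M)$ be the class of the fiber. If $\omega$ is a connection form of period $2\pi$, the Euler number is $e=-\frac1{2\pi}\int_\Sigma d\omega$. As in [CH], prequantization bundles have $e<0$ and the unit cotangent bundle has $e=2g-2$.

**Theorem 1.1** (Giroux [Gi], Honda [Ho]). *A universally tight contact structure on $M$ is of exactly one of the following types.*

1. *It is isotopic to a structure tangent to the fibers. Then $e$ is a positive divisor of $2g-2$, and the structure is pulled back from the unit cotangent bundle by a fiberwise covering.*
2. *It is isotopic to a structure transverse to the fibers, but not to a tangent one. Such structures exist if and only if $e\le2g-3$. When cooriented by the fibers, they form a single isotopy class.*
3. *It is not isotopic to a transverse structure. It is then isotopic to an $S^1$-invariant one.*

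In type (1) the geodesic flow lifts to a Reeb flow. All its closed orbits are noncontractible and positive hyperbolic, so the differential vanishes and the growth is exponential. In type (3) Vaugon [Va] proved that the structure is hypertight with quadratic growth. In type (2) with $e<0$ the structure is a prequantization, and the growth is linear. The remaining case is type (2) with $e\ge0$, where Stokes' theorem rules out a Reeb flow along the fibers.

## 2. Main results

### 2.1. The circle bundle case

Colin and Honda [CH, Question 2.9] asked for the growth rate of the transverse contact structures with $0\le e\le2g-3$. Our first result computes the whole homology.

**Theorem 2.1.** *Suppose $0\le e\le 2g-3$. Let $\xi$ be a contact structure on $M$ which is positively transverse to the fibers and not isotopic to a tangent one. Then $\xi$ is hypertight and, up to a shift of degree,*
$$CH^a(M,\xi)\cong\begin{cases}H_*(\Sigma;\mathbb Q)&\text{if }a=f^k\text{ with }k\ge1,\\0&\text{otherwise.}\end{cases}$$
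*The growth is linear.*

So $\xi$ has the contact homology of a prequantization bundle, although its Euler number has the wrong sign. With the cases recalled in §1.2, this settles [CH, Question 2.8] for circle bundles over hyperbolic surfaces.

**Corollary 2.2.** *Every universally tight contact structure on $M$ is hypertight. Its growth is exponential in type (1), linear in type (2) and quadratic in type (3). Polynomial growth of degree greater than two does not occur.*

### 2.2. The pseudo-Anosov case

Colin and Honda conjectured that universally tight contact structures on hyperbolic 3-manifolds have exponential growth [CH, Conjecture 2.10]. We prove this under a cohomological condition.

**Theorem 2.3.** *Let $M$ be a closed hyperbolic 3-manifold which fibers over the circle with fiber $S$. Let $\xi$ be a hypertight contact structure whose Euler class satisfies $|\langle e(\xi),[S]\rangle|=|\chi(S)|$. Then $CH(M,\xi)$ has exponential growth.*

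On such a manifold there is exactly one tight structure with this Euler number, up to isotopy and coorientation [HKM]. By a theorem of Zung [Zu], it is hypertight whenever the fibration can be approximated by $C^2$ foliations with no invariant transverse measure.

**Remark 2.4.** We do not prove the conjecture in general. Theorem 2.3 uses both hypertightness and the condition on the Euler class.

### 2.3. The method

Both theorems rest on Proposition 3.2, which says that the contact homology of a covering space is invariant under bounded deformations of the contact form.

Bounded primitives in negative curvature go back to Gromov [Gr]. Contact forms on a cover whose differential descends are the *virtually contact structures* of Cieliebak, Frauenfelder and Paternain [CFP]. Deformations by bounded primitives were used for Rabinowitz Floer homology by Bae and Frauenfelder [BF]. Holomorphic curves in virtually contact manifolds were studied by Bae, Wiegand and Zehmisch [BWZ]. The construction in §4.1 is an explicit case of Zung's Reeb flows transverse to foliations [Zu].

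For circle bundles the deformation must remain contact, and this is a borderline matter. It depends on the domination theorem of Deroin–Tholozan [DT] and Guéritaud–Kassel–Wolff [GKW], whose hypothesis fails for the unit cotangent bundle.

*Organization of the paper.* Section 3 sets up contact homology on covering spaces. In Section 4 we construct a hypertight form on a circle bundle and deform it on covers. Theorem 2.1 is proved in Section 5 and Theorem 2.3 in Section 6.

## 3. Contact homology

### 3.1. Definitions

We use the construction of Hutchings and Nelson [HN], with rational coefficients. Let $\alpha$ be a nondegenerate hypertight form on a closed manifold. We need the following facts.

- Each closed orbit $\gamma$ in the class $a$ contributes generators $\check\gamma U^j,\hat\gamma U^j$, $j\ge0$, to a complex $C^a(\alpha)$ filtered by action. The homology of this complex is $CH^a$.
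- The generators belonging to one orbit have homology $\mathbb Q$ if the orbit is good, in the degree given by its Conley–Zehnder index. They are acyclic if it is bad.
- The differential counts cascades of holomorphic cylinders, for generic domain-dependent almost complex structures adapted to the symplectization.
- If $\alpha_+>\alpha_-$ are two such forms for the same contact structure, the cobordism between them gives a filtered chain map. These maps compose up to chain homotopy. When $\alpha_-$ is a constant multiple of $\alpha_+$, the map induces the scaling isomorphism.

**Scope.** We take the transversality, gluing and orientation theory from [HN]. These arguments are local near a compact family of curves. What needs proof on a noncompact manifold is that the curves stay in a compact set. This is Lemma 3.1.

### 3.2. Tame forms

Let $V$ be a covering space of a closed 3-manifold, with a lifted metric. A tensor on $V$ is *bounded* if it and each of its covariant derivatives are bounded. A path of contact forms $\alpha_t$ is *bounded* if $\alpha_t$ and its $t$-derivatives are uniformly bounded and $\alpha_t\wedge d\alpha_t$ is bounded below. Piecewise smooth paths are allowed.

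A bounded contact form $\alpha$ is *tame* if there is a covering $q:V\to N$ onto a closed manifold such that:

1. metrics lifted from $N$ define the same bounded tensors as the given metric;
2. $d\alpha=q^*\varpi$ for a 2-form $\varpi$ on $N$;
3. the closed characteristics of $\varpi$ are nondegenerate and noncontractible.

The form $\alpha$ itself need not descend to $N$. The lift of a nondegenerate hypertight form is tame.

A *bounded cobordism* between tame forms $\alpha_+>\alpha_-$, whose ratio is bounded away from $1$, is the usual cobordism $\mathbb R\times V$. We require its almost complex structures to lie in a bounded family and to be cylindrical outside $[-1,1]\times V$.

**Lemma 3.1.** *Consider the symplectization of a tame form, a bounded cobordism, or two bounded cobordisms joined by a neck of any length. For every $L$ there is $D$ with the following property. If a holomorphic cylinder has noncontractible ends and its positive end has action at most $L$, then its projection to $V$ has diameter at most $D$.*

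*Proof.* Let $u:\mathbb R\times S^1\to\mathbb R\times V$ be such a cylinder. Its Hofer energy is bounded in terms of $L$.

*Step 1: $|du|$ is uniformly bounded.* Suppose not, and rescale as in [Hof]. Since all data are bounded, we may pass to a pointed limit of the target. We obtain a nonconstant plane with bounded gradient and finite energy. The limit target still covers the closed manifolds $N$, and its Reeb line fields are still pulled back from the forms $\varpi$.

By Stokes' theorem the puncture is positive. Take a second pointed limit along circles tending to the puncture. As in [Hof], this gives a trivial cylinder over a closed characteristic of one of the forms $\varpi$. That characteristic is contractible, contrary to (3).

*Step 2: the diameter bound.* Write $Z_j=[j,j+1]\times S^1$ and $Z_j^+=[j-1,j+2]\times S^1$. Fix a small $\hbar>0$. Call $j$ *bad* if $u(Z_j^+)$ meets a noncylindrical part of the target, or if its $d\alpha$-area is at least $\hbar$.

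The number of bad indices is bounded in terms of $L$ and $\hbar$. For the second kind this is the energy bound. For the first kind, Step 1 shows that $u(Z_j^+)$ lies in a fixed slab. Each circle $u(s,\cdot)$ is noncontractible, so its length is bounded below. Hence the area of $u|_{Z_j}$ is bounded below, while the total area in the slab is bounded by the energy.

In each $N$ there are finitely many closed characteristics of length less than a given bound. Choose disjoint tubular neighborhoods of those which can have action at most $L$. If $\hbar$ is small and $j$ is not bad, then $u(Z_j)$ projects into one of these neighborhoods. Indeed, a pointed limit of such annuli with $\hbar\to0$ has zero $d\alpha$-area. It therefore projects into a single flow line, which is closed because the circles are noncontractible.

A run of consecutive good annuli thus stays in one component of the preimage of one neighborhood. This component is a tube around a closed orbit of action at most $L$, so its diameter is bounded. Each bad annulus has bounded diameter by Step 1. The lemma follows. ∎

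Let $\alpha$ be tame and let $a$ be a nontrivial free homotopy class of $V$. Define $C^a(V,\alpha)$ as in §3.1, using finite linear combinations of generators.

By Lemma 3.1, the cascades issuing from a given orbit lie over a compact subset of $V$. This subset contains finitely many orbits of bounded action. So the compactness theorem of [BEHWZ] applies, and the differential, the cobordism maps and the chain homotopies are finite sums. Transversality is achieved by perturbations which decay at infinity. The constructions of §3.1 therefore carry over. We write $CH^a(V,\alpha)$ for the homology.

### 3.3. Invariance

**Proposition 3.2.** *Let $\alpha_t$, $t\in[0,1]$, be a bounded path of contact forms on $V$, with Reeb vector fields $R_t$. Suppose $\alpha_0$ and $\alpha_1$ are tame. Then*
$$CH^a(V,\alpha_0)\cong CH^a(V,\alpha_1).$$
*The isomorphism and its inverse send classes of action less than $L$ to classes of action less than $KL$, where $K=2\exp\big(\sup|\dot\alpha_t(R_t)|\big)$.*

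*Proof.* The vector field in Gray's theorem is bounded, hence complete. Its time-one map $\psi$ preserves the class of bounded tensors. We have $\psi^*\alpha_1=F\alpha_0$ with $\log F$ bounded and $2/K\le F\le K/2$, and $F\alpha_0$ is tame.

Consider the bounded cobordisms
$$KF\alpha_0\ \longrightarrow\ \alpha_0\ \longrightarrow\ K^{-1}F\alpha_0\ \longrightarrow\ K^{-2}\alpha_0.$$
The composition of two consecutive maps is chain homotopic to the map between two multiples of a single form. It therefore induces an isomorphism. So all three maps are isomorphisms, and the action estimates follow by rescaling. ∎

**Lemma 3.3.** *Let $\alpha$ be a nondegenerate hypertight form on a closed manifold $M$, and let $1\ne a\in\pi_1(M)$. If $V$ is the cover corresponding to the centralizer of $a$, then $CH^a(M,\xi)=CH^a(V,\alpha)$, with the same action filtration.*

*Proof.* A parametrized loop in the class $a$ has exactly one lift to $V$ in the class $a$, and the same holds for cylinders. Use the lifted almost complex structures. Lifting does not change the linearized operators, so the two complexes coincide. ∎

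## 4. Construction of the Reeb vector field

In this section and the next, $M\to\Sigma$ is a circle bundle with $0\le e\le2g-3$. We write $\pi=\pi_1(\Sigma)$.

### 4.1. A hypertight form

By [Go], $M$ is the flat bundle $(\widetilde\Sigma\times\partial\mathbb H^2)/\pi$ of a representation $\rho:\pi\to PSL_2(\mathbb R)$. We may take $\rho$ nonelementary. This is automatic if $e\ne0$, and for $e=0$ we let $\rho$ factor through a Schottky group. Since $e<2g-2$, the representation is not Fuchsian.

Let $\mathcal F$ be the horizontal foliation. In the universal cover $\widetilde\Sigma\times\mathbb R$, the last coordinate increases along positive transversals. Hence a closed positive transversal is noncontractible and does not represent $f^k$ with $k<0$.

A smooth equivariant map $h:\widetilde\Sigma\to\mathbb H^2$ identifies $\widetilde\Sigma\times\partial\mathbb H^2$ with $h^*T^1\mathbb H^2$: a unit vector $v$ corresponds to the endpoint of its geodesic ray. Let $J$ be the rotation by a right angle in $\mathbb H^2$. Then $M$ carries the 1-forms
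$$\eta_1=\langle v,dh\rangle,\qquad \eta_2=\langle Jv,dh\rangle,\qquad \omega=\langle\nabla v,Jv\rangle .$$
The first two vanish on the fibers, and $\omega$ is a connection form. They satisfy
$$d\eta_1=\omega\wedge\eta_2,\qquad d\eta_2=-\omega\wedge\eta_1,\qquad d\omega=\eta_1\wedge\eta_2. \tag{4.1}$$
The foliation $\mathcal F$ is the kernel of $\lambda=\omega+\eta_2$, and $d\lambda=\eta_1\wedge\lambda$.

**Lemma 4.1.** *For a suitable $h$ there is a 1-form $\beta$ on $M$, vanishing on the fibers, such that*
$$\lambda\wedge d\beta>0\qquad\text{and}\qquad\lambda\wedge d\beta+\beta\wedge d\lambda>0.$$

*Proof.* Fix a metric on $\Sigma$, with area form $\Omega_0$ and Hodge star $*$. The star acts on 1-forms of $M$ which vanish on the fibers. Since $\rho$ is nonelementary, we may take $h$ harmonic [Do]. Then $d{*\eta_1}=\omega\wedge{*\eta_2}$. For $\beta_0=-{*\eta_1}$ this gives
$$\lambda\wedge d\beta_0=|\eta_2|^2\,\omega\wedge\Omega_0,\qquad \beta_0\wedge d\lambda=|\eta_1|^2\,\omega\wedge\Omega_0 .$$

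Let $Z\subset\Sigma$ be the closed set where $dh$ has rank at most one. If $Z=\Sigma$, the image of $h$ lies in a geodesic [Sa], and $\rho$ is elementary. So $Z\ne\Sigma$, and there is a 1-form $b$ on $\Sigma$ with $db>0$ on $Z$. Put $\beta=\beta_0+\delta\,p^*b$.

The zeros of $\eta_2$ lie over $Z$, and there $\lambda\wedge p^*db>0$. At the common zeros of $\eta_1$ and $\eta_2$ we also have $d\lambda=0$. By compactness, both inequalities hold for small $\delta>0$. ∎

For small $\varepsilon>0$ let $\alpha=\lambda+\varepsilon\beta$. Then
$$\alpha\wedge d\alpha=\varepsilon(\lambda\wedge d\beta+\beta\wedge d\lambda)+O(\varepsilon^2)>0,\qquad \lambda\wedge d\alpha=\varepsilon\,\lambda\wedge d\beta>0 .$$
So $\xi=\ker\alpha$ is a contact structure positively transverse to the fibers, and the Reeb vector field is positively transverse to $\mathcal F$. The last condition is open. Hence $\xi$ has a nondegenerate form $\alpha_0$, close to $\alpha$, which is hypertight and has no orbit in the classes $f^k$, $k<0$.

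### 4.2. Deformation on covers

We use the following theorem of [DT, GKW]: *if $\rho$ is not Fuchsian, there are a hyperbolic metric $g_0$ on $\Sigma$ and an equivariant map $h':(\widetilde\Sigma,g_0)\to\mathbb H^2$ with Lipschitz constant $c<1$.* After smoothing, we may assume that $h'$ is smooth.

Let $\eta_1',\eta_2',\omega',\lambda'$ be the forms associated with $h'$. Let $\Omega$ be the area form of $g_0$, which we also use to measure norms. Then $|\eta_1'|\le c$.

Since $\lambda'$ and $\lambda$ both define $\mathcal F$, we have $\lambda'=w\lambda$ for a positive function $w$. Put $\beta'=w\beta$, so that $w\alpha=\lambda'+\varepsilon\beta'$.

Let $H\subset\pi$ be cyclic or trivial, and let $V_H$ be the pullback of $M$ to $\widetilde\Sigma/H$. Choose an upper half-plane model of $(\widetilde\Sigma,g_0)$ in which $H$ acts by dilations. The form $\sigma=dx/y$ descends to $\widetilde\Sigma/H$. It is bounded, with $|\sigma|=1$ and $d\sigma=\Omega$.

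**Proposition 4.2.** *If $\varepsilon$ is small enough, there is an integer $s_1$ such that, for every $H$, a bounded path of contact forms on $V_H$ joins $\alpha_0$ to*
$$\alpha_1=\omega'+s_1\sigma .$$
*The Reeb flow of $\alpha_1$ is the rotation of the fibers, with period $2\pi$.*

*Proof.* First rescale $\alpha_0$ to $w\alpha$. For $\tau\in[0,1]$ and $s\ge0$, put
$$\mu_\tau=\omega'+\tau(\eta_2'+\varepsilon\beta'),\qquad A_{s,\tau}=\mu_\tau+s\sigma .$$
Thus $A_{0,1}=w\alpha$. Since $\sigma\wedge\Omega=0$ and $\mu_\tau\wedge\Omega=\omega'\wedge\Omega$, we have
$$A_{s,\tau}\wedge dA_{s,\tau}=\mu_\tau\wedge d\mu_\tau+s\,\big(\omega'\wedge\Omega+\sigma\wedge d\mu_\tau\big). \tag{4.2}$$
By (4.1),
$$\sigma\wedge d\mu_\tau=\tau\,\omega'\wedge\sigma\wedge\eta_1'+\tau\varepsilon\,\sigma\wedge d\beta' .$$
This is at most $(c+O(\varepsilon))\,\omega'\wedge\Omega$ in absolute value. For small $\varepsilon$, the coefficient of $s$ in (4.2) is therefore at least $\frac{1-c}2\,\omega'\wedge\Omega$.

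It follows that $A_{s,1}$ is uniformly contact for all $s\ge0$, because $\mu_1=w\alpha$ is contact. It also follows that, for a large integer $s_1$, the form $A_{s_1,\tau}$ is uniformly contact for all $\tau$. Increase $s$ from $0$ to $s_1$, and then decrease $\tau$ from $1$ to $0$.

The path ends at $\alpha_1$. This is a connection form whose curvature $d\omega'+s_1\Omega$ is lifted from an area form on $\Sigma$, so its Reeb flow rotates the fibers. ∎

## 5. The circle bundle case

We compute the homology of the structure $\xi$ of §4.1, and then identify $\xi$.

### 5.1. Classes which are not multiples of the fiber

**Proposition 5.1.** *If $a\in\pi_1(M)$ has nontrivial image in $\pi$, then $CH^a(M,\xi)=0$.*

*Proof.* The centralizer of $a$ is the preimage of the maximal cyclic subgroup $H\subset\pi$ containing its image. By Lemma 3.3, $CH^a(M,\xi)=CH^a(V_H,\alpha_0)$. Consider a class of action less than $L$.

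Let $\nu$ be a $C^\infty$-small generic 1-form on $M$, and let $\alpha_\nu=\alpha_1+\nu$ on $V_H$. Then $d\alpha_\nu$ descends to $M$ and has nondegenerate closed characteristics. These are transverse to $\mathcal F$, hence noncontractible. So $\alpha_\nu$ is tame.

Extend the path of Proposition 4.2 linearly to $\alpha_\nu$. The constant $K$ of Proposition 3.2 can be taken independent of the small form $\nu$. If $\nu$ is small enough, every closed orbit of $\alpha_\nu$ with action less than $KL$ stays close to a fiber. None of them lies in the class $a$. Our class is thus sent to zero by an isomorphism. ∎

A tangent structure has nonzero homology in classes of this kind, by §1.2. So $\xi$ is of type (2). By Theorem 1.1, it is isotopic to the structure in Theorem 2.1.

### 5.2. Multiples of the fiber

The classes $f^k$ with $k<0$ contain no orbit of $\alpha_0$. Fix $k\ge1$. Let $V$ be the cover $V_H$ with $H$ trivial, and put $W=CH^{f^k}(V,\alpha_0)$.

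**Lemma 5.2.** *The space $W$ has dimension one. It has a generator of action at most $Ck$, with $C$ independent of $k$.*

*Proof.* The curvature of $\alpha_1$ comes from an area form on $\Sigma$ of total area $2\pi(s_1(2g-2)-e)$. Let $B\to\Sigma$ be a prequantization bundle for this area form, with contact form $\alpha_B$.

Over the simply connected surface $\widetilde\Sigma$, a circle bundle with connection is determined by its curvature. So $(V,\alpha_1)$ is also a covering space of $(B,\alpha_B)$. The metric $\alpha_1^2+g_0$ is lifted from $B$, and the metric $\omega'^2+g_0$ is lifted from $M$. They define the same bounded tensors, since $\alpha_1-\omega'=s_1\sigma$ is bounded.

A small perturbation of $\alpha_B$ lifts to a form whose Reeb flow is transverse to the lift of $\mathcal F$. It is therefore hypertight, and its lift is tame if it is nondegenerate. By Propositions 3.2 and 4.2, $W$ is isomorphic to the homology of the lifted complex of $B$ in the class $f^k$. The isomorphism changes actions by a factor independent of $k$.

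The latter homology is given by the Morse–Bott computation for prequantization bundles [Bo, Ne]. Perturb $\alpha_B$ by a small Morse function on $\Sigma$. Below any prescribed action, the orbits in the class $f^k$ are the $k$-fold fibers over the critical points, and the rigid cylinders correspond to gradient trajectories. The lifted complex is thus the Morse complex of $\widetilde\Sigma$. Its homology is $H_*(\widetilde\Sigma;\mathbb Q)=\mathbb Q$, generated in action close to $2\pi k$. ∎

The deformation of Proposition 4.2 is not equivariant, so the action of the deck group $\pi$ on $W$ must be determined separately.

**Lemma 5.3.** *The group $\pi$ acts trivially on $W$.*

*Proof.* It acts by a character $\kappa:H_1(\Sigma;\mathbb Z)\to\mathbb Q^*$. Cobordism maps on $M$ lift to equivariant maps on $V$, so $\kappa$ depends only on $\xi$.

Every orientation-preserving diffeomorphism of $\Sigma$ lifts to an automorphism of the oriented bundle $M$. By the uniqueness in Theorem 1.1(2), this lift is isotopic to a contactomorphism of $\xi$. Hence $\kappa$ is invariant under $Sp(2g,\mathbb Z)$. The coinvariants of $H_1(\Sigma;\mathbb Z)$ under this group vanish, so $\kappa$ is trivial. ∎

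### 5.3. Proof of Theorem 2.1

Use almost complex structures lifted from $M$. Since $\pi$ is torsion-free, every simple orbit with a multiple in the class $f^k$ is contractible in $\Sigma$. The group $\pi$ permutes its lifts to $V$ freely. So $\widetilde C=C^{f^k}(V,\alpha_0)$ is a complex of free $\mathbb Q[\pi]$-modules, and
$$C^{f^k}(\alpha_0)=\widetilde C\otimes_{\mathbb Q[\pi]}\mathbb Q .$$

The isomorphism $\xi\cong p^*T\Sigma$ gives an invariant $\mathbb Z$-grading on $\widetilde C$. The action filtration exhausts $\widetilde C$ by free subcomplexes which are bounded below, so the tensor product above is the derived one. By Lemmas 5.2 and 5.3, the homology of $\widetilde C$ is the trivial module $\mathbb Q$ in a single degree. Therefore, up to a shift,
$$CH^{f^k}(M,\xi)\cong H_*(\pi;\mathbb Q)=H_*(\Sigma;\mathbb Q).$$
Together with Proposition 5.1, this computes the homology.

It remains to estimate the growth. The generator of $W$ projects to the generator of $H_0(\pi;\mathbb Q)$. So $CH^{f^k}$ contains a nonzero class of action at most $Ck$, and $n(L)\ge L/C-1$.

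For the upper bound, note that $d\omega'$ is cohomologous on $\Sigma$ to a multiple of $\Omega$. It therefore has a bounded primitive $\sigma'$ on $\widetilde\Sigma$. The form $\omega'-\sigma'$ is closed and bounded on $V$, with period $2\pi$ on the fiber. Hence every orbit in the class $f^k$ has action at least $k/C'$, for a constant $C'$. This gives $n(L)\le(2g+2)C'L$. ∎

Corollary 2.2 follows from Theorems 1.1 and 2.1 and the cases recalled in §1.2.

## 6. The pseudo-Anosov case

Let $M$, $S$ and $\xi$ be as in Theorem 2.3. Let $\theta=dt$ be the closed 1-form of the fibration $t:M\to\mathbb R/\mathbb Z$. Fix a closed 2-form $\Omega$ with $\theta\wedge\Omega>0$.

### 6.1. Preliminary constructions

**Lemma 6.1.** *Up to isotopy and coorientation, $\xi$ is defined by contact forms arbitrarily $C^\infty$-close to $\theta$.*

*Proof.* The first cohomology groups of the fibers form a flat symplectic vector bundle over the circle. Since the symplectic group is connected, it has sections $u,v$ with $u\cdot v=1$. Put
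$$b(t)=\cos(2\pi mt)\,u(t)-\sin(2\pi mt)\,v(t).$$
Then $b\cdot\dot b=-2\pi m+O(1)$, which is negative for a large integer $m$.

Let $\beta$ be a 1-form on $M$ whose restriction to the fiber over $t$ is closed and represents $b(t)$. Then $\theta\wedge d\beta=0$. Moreover $\beta\wedge d\beta=\theta\wedge\zeta$, where $\zeta$ has integral $-b\cdot\dot b>0$ on each fiber. By fiberwise Hodge theory there is a 1-form $\nu$ with $\beta\wedge d\beta+\theta\wedge d\nu>0$.

For $\alpha=\theta+\delta\beta+\delta^2\nu$ we have
$$\alpha\wedge d\alpha=\delta^2(\beta\wedge d\beta+\theta\wedge d\nu)+O(\delta^3).$$
So $\alpha$ is contact for small $\delta>0$.

By [HKM], a hyperbolic surface bundle carries a unique tight contact structure with each of the Euler numbers $\pm\chi(S)$ on the fiber. Every contact structure close to the fibration is isotopic to one of these two. Since hypertight structures are tight [Hof], the lemma follows. ∎

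For $1\ne a\in\pi_1(M)$, let $V_a=\mathbb H^3/\langle a\rangle$.

**Lemma 6.2.** *The lift of $\Omega$ to $V_a$ has a bounded primitive $\sigma_a$, with bounds independent of $a$.*

*Proof.* Use an upper half-space model $\{(x_1,x_2,y)\}$ in which $a$ fixes $\infty$. The vector field $X=y\partial_y$ and its flow $\phi_s(x,y)=(x,e^sy)$ commute with $a$. Put
$$\sigma_a=-\int_0^\infty\phi_s^*(i_X\Omega)\,ds .$$
Write $i_X\Omega=\sum c_i\,dx_i/y$. Then the integrand is $e^{-s}\sum(c_i\circ\phi_s)\,dx_i/y$.

The map $\phi_s$ preserves $y\partial_y$ and multiplies $y\partial_{x_i}$ by $e^{-s}$. So the derivatives of $c_i\circ\phi_s$ along this orthonormal frame are bounded in terms of those of $\Omega$. Hence $\sigma_a$ is bounded as claimed. Finally, $d\sigma_a=\Omega-\lim_{s\to\infty}\phi_s^*\Omega=\Omega$. ∎

### 6.2. Proof of Theorem 2.3

Reversing the coorientation does not affect the growth. Let $\alpha_0$ be a nondegenerate hypertight form for $\xi$.

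Choose $s_1>0$ so small that $s_1|\sigma_a\wedge\Omega|\le\frac14\theta\wedge\Omega$ for all $a$. Next choose $\alpha$ as in Lemma 6.1, so close to $\theta$ that for all $a$
$$\alpha\wedge\Omega+\sigma_a\wedge d\alpha>\tfrac12\,\theta\wedge\Omega,\qquad \theta\wedge(d\alpha+s_1\Omega)>0 .$$
After a small generic perturbation of $\alpha$, the closed characteristics of $\varpi=d\alpha+s_1\Omega$ are nondegenerate. They are transverse to the fibers, hence noncontractible.

For $0\le s\le s_1$ we have, on $V_a$,
$$(\alpha+s\sigma_a)\wedge d(\alpha+s\sigma_a)=\alpha\wedge d\alpha+s(\alpha\wedge\Omega+\sigma_a\wedge d\alpha)+s^2\sigma_a\wedge\Omega\ \ge\ \alpha\wedge d\alpha .$$
Precede this path by a fixed path of contact forms on $M$ from $\alpha_0$ to $\alpha$. We obtain a bounded path on $V_a$ from $\alpha_0$ to the tame form $\alpha_a=\alpha+s_1\sigma_a$. The constant $K$ of Proposition 3.2 can be taken independent of $a$.

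Now let $a$ be the class of a simple nonsingular closed orbit of the pseudo-Anosov suspension flow, and let $m$ be the number of times it meets a fiber. Distinct closed orbits of this flow lie in distinct free homotopy classes, and simple ones represent primitive classes. In particular $\langle a\rangle$ is the centralizer of $a$. Lemma 3.3 and Proposition 3.2 give
$$CH^a(M,\xi)\cong CH^a(V_a,\alpha_a).$$

The Reeb vector field of $\alpha_a$ directs the kernel of $\varpi$, and $\theta$ is bounded below on it, uniformly in $a$. So the closed orbits of $\alpha_a$ in the class $a$ are finite in number, and have action at most $Cm$ with $C$ independent of $a$. They are simple, hence good.

These orbits correspond to the fixed points in one Nielsen class of the $m$-th return map of $\ker\varpi$. The parity of an orbit is determined by its fixed point index. So the Euler characteristic of $CH^a(V_a,\alpha_a)$ is, up to sign, the index of this Nielsen class. The index is an isotopy invariant. For the pseudo-Anosov representative the class consists of one nonsingular fixed point, so the index is $\pm1$.

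Thus $CH^a(M,\xi)$ contains a nonzero class of action at most $KCm$. For some $c>0$ and all large $m$, a pseudo-Anosov homeomorphism has at least $e^{cm}$ simple nonsingular periodic orbits of period at most $m$ [FLP]. The corresponding classes lie in distinct summands $CH^a$, so $n(L)$ grows exponentially. ∎
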